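\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gradient lines for smooth metrics]{On the length of gradient lines of harmonic functions and eigenfunctions for smooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which \L ojasiewicz's theorem on gradient lines holds for harmonic functions and Laplace eigenfunctions of a metric that is smooth but not analytic. For harmonic functions in dimension three, and for eigenfunctions in dimension two, the gradient lines contained in a compact set have uniformly bounded length, converge to a point, and satisfy Thom's gradient conjecture. No non-degeneracy is assumed. In every higher dimension, we construct a smooth metric for which a gradient line accumulates on a circle. The positive results follow from a criterion for arbitrary smooth functions: it suffices that, at each critical point, the restriction to some hypersurface has finite Milnor number.
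\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} gradient flow, \L ojasiewicz theorem, harmonic function, Laplace eigenfunction, critical set, near-critical values.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following the lines of steepest ascent is one of the oldest ways to describe a function. The model case is a harmonic function in Euclidean space, whose gradient lines are the lines of force of an electrostatic field. Such a function is real analytic. By a theorem of \L ojasiewicz \cite{Loj84}, a line of force which stays in a compact part of the domain has finite length, and therefore ends at a single equilibrium.

This argument is lost on a Riemannian manifold $(M,g)$ of class $C^\infty$. A gradient line of a smooth function can spiral forever towards a circle of critical points \cite{PdM82}. Solutions of elliptic equations do share some properties of analytic functions, such as unique continuation. However, they need not satisfy the gradient inequality $|\nabla u|\geq c\,|u-u(p)|^{\vartheta}$, with $\vartheta<1$, on which the theorem of \L ojasiewicz rests. Already for a harmonic function in dimension three, the critical values can accumulate; see Example~\ref{ex:harmonic}.

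The question addressed here is whether the conclusion of that theorem survives nonetheless, for harmonic functions and for eigenfunctions. It is convenient to restate it in terms of the values of the function.

A \emph{gradient line} of $u\in C^\infty(M)$ is a non-constant solution of $\dot\gamma=\nabla u(\gamma)$. For a compact set $K\subset M$, we put
\begin{equation}\label{eq:Lambda}
m(c)=\inf\{|\nabla u(x)| : x\in K,\ u(x)=c\},
\qquad
\Lambda(u,K)=\int_\R\frac{dc}{m(c)},
\end{equation}
where $m(c)=+\infty$ if $c\notin u(K)$. When a gradient line is parametrised by the value of $u$, its speed is $1/|\nabla u|$. Hence
\begin{equation}\label{eq:length}
\operatorname{length}(\gamma\cap K)\leq\Lambda(u,K)
\qquad\text{for every gradient line }\gamma .
\end{equation}
The integral in \eqref{eq:Lambda} can converge even when $m$ has infinitely many zeros. Our aim is to prove that it does.

\subsection{Main results}
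Throughout the paper, smooth means $C^\infty$ and $M$ is connected. By $L$ we denote an operator which reads, in local coordinates,
\[
L=\sum_{i,j}a^{ij}\partial_i\partial_j+\sum_i b^i\partial_i ,
\]
with smooth real coefficients and $(a^{ij})$ positive definite. The main example is the Laplacian $\Delta_g$, but no relation between $L$ and $g$ is needed.

\begin{theorem}\label{thm:three}
Let $(M,g)$ be a smooth Riemannian $3$-manifold, let $K\subset M$ be compact, and let $u$ be a non-constant solution of $Lu=0$. Then $\Lambda(u,K)$ is finite. In particular, the gradient lines contained in $K$ have uniformly bounded length, and a gradient line which stays in $K$ for all positive times converges to a critical point.

Moreover, for every $D\geq1$, the number $\Lambda(u,K)$ is bounded uniformly over the non-constant solutions with $\osc_M u\leq D\,\osc_K u$.
\end{theorem}

On surfaces one can allow a right-hand side.

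\begin{theorem}\label{thm:two}
Let $(M,g)$ be a smooth Riemannian surface, let $F\in C^\infty(\R)$, and let $u$ be a non-constant smooth solution of $Lu=F(u)$. Then $\Lambda(u,K)$ is finite for every compact set $K$. In particular, the gradient lines of any Laplace eigenfunction on a closed smooth surface have uniformly bounded length, and each of them joins two critical points.
\end{theorem}

Once a limit point exists, one can ask how it is approached. In both settings the answer is the one conjectured by Thom for analytic functions.

\begin{proposition}\label{prop:thom}
Let $u$ be as in Theorem~\ref{thm:three} or Theorem~\ref{thm:two}, and let $\gamma$ be a gradient line converging to $p$ as $t\to+\infty$. Then, in coordinates centred at $p$, the secant $\gamma(t)/|\gamma(t)|$ has a limit.
\end{proposition}

The dimensions in the two theorems cannot be increased.

\begin{theorem}\label{thm:sharp}
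For every $n\geq4$, there is a smooth metric on $\R^n$ with a harmonic function having a gradient line whose $\omega$-limit set is a circle. For every $n\geq3$, the same happens for a Laplace eigenfunction of a smooth metric on the $n$-torus, and the metric can be taken arbitrarily $C^\infty$-close to a flat one.
\end{theorem}

The equation enters the proofs of Theorems~\ref{thm:three} and~\ref{thm:two} only through an algebraic property of the Taylor series of $u$. We say that a critical point $p$ is of \emph{finite sectional type} if there is a smooth hypersurface $S$ through $p$ such that $u|_S$ has finite Milnor number at $p$. This allows non-isolated critical points, vanishing Hessians, and arbitrary flat terms. On a surface, it just means that $u-u(p)$ does not vanish to infinite order at $p$.

\begin{theorem}\label{thm:general}
Let $u$ be a smooth function on a smooth Riemannian manifold of dimension $n\geq2$, and let $K$ be a compact set. Assume that every critical point of $u$ in $K$ is of finite sectional type. Then $\Lambda(\,\cdot\,,K)$ is bounded on a $C^\infty$-neighbourhood of $u$.
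\end{theorem}

The uniform bounds above are obtained by compactness and are not explicit. The proof uses a number of derivatives which depends on the degeneracy of the critical point, so it says nothing about Lipschitz coefficients.

\subsection*{Previous literature}
The theorem of \L ojasiewicz was extended by Kurdyka \cite{Kur98} to functions definable in an o-minimal structure. Thom's conjecture for analytic functions was proved in \cite{KMP00}. The integrability of $1/m$ is among the characterisations of the Kurdyka--\L ojasiewicz inequality in \cite{BDLM10}. Comparing gradient lines with an auxiliary curve along which the gradient is small is a method of D'Acunto and Kurdyka \cite{DK06}. For general smooth systems, convergence is known near an equilibrium with a one-dimensional centre manifold \cite{HR92,BP97}. This covers the critical points where the Hessian has corank at most one, but not those where a harmonic function of three variables has zero Hessian. Colding and Minicozzi \cite{CM19} obtained finite length and limit directions for another non-analytic class, the $C^2$ arrival times of mean curvature flow.

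Gradient lines of eigenfunctions define the Neumann domains. These have been studied for Morse eigenfunctions \cite{BF16} and, more recently, for analytic ones \cite{ABG24}. Gradient lines of Green's functions are used in \cite{EP12}. We do not know of an earlier answer to the convergence question for smooth metrics in dimension three, nor of a place where it is stated as a conjecture.

Much more is known on the size of the critical set of a solution \cite{HHN96,HHL98,HHHN99,NV17}. From \cite{HHN96,HHHN99} we take the observation that a harmonic polynomial has a plane section with an isolated complex singularity. The preparation theorem was applied to zero sets of elliptic systems by B\"ar \cite{Bar99}.

Our estimate of near-critical values starts from Yomdin's method of polynomial approximation \cite{Yom83,YC04}. For any smooth function, that method bounds the measure of $\{m\leq\eps\}$ by $C_\eta\,\eps^{1-\eta}$, for every $\eta>0$. This is not enough for \eqref{eq:Lambda}, and a bound $C\eps$ would not be either. The additional step is to show that different dyadic values of $\eps$ are charged, with bounded overlap, to different parts of a fixed family of curves. These curves have finite length by the theorem of Parusi\'nski and Rainer on the roots of polynomials \cite{PR18}.

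\subsection*{Structure of the paper}
Section~\ref{sec:prelim} turns finite sectional type into a polynomial inequality. Section~\ref{sec:values} contains the main estimate and the proof of Theorem~\ref{thm:general}. In Section~\ref{sec:local} we apply it to elliptic equations, obtaining Theorems~\ref{thm:three} and~\ref{thm:two}, and we prove Proposition~\ref{prop:thom}. The examples of Section~\ref{sec:examples} give Theorem~\ref{thm:sharp}. Two appendices state the results that we use on semialgebraic sets and on polynomials with smooth coefficients.

\section{Preliminaries}\label{sec:prelim}

The function $m$ in \eqref{eq:Lambda} is lower semicontinuous, so $\Lambda(u,K)\in[0,+\infty]$ is well defined. The following properties are immediate.
\begin{itemize}
\item[-] $\Lambda$ is monotone in $K$, and $\Lambda(u,K\cup K')\leq\Lambda(u,K)+\Lambda(u,K')$.
\item[-] $\Lambda(au+b,K)=\Lambda(u,K)$ for constants $a\neq0$ and $b$.
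\item[-] A change of metric alters $\Lambda(u,K)$ by a factor bounded independently of $u$.
\item[-] If $u$ has no critical point in $K$, then $\Lambda(u,K)\leq\osc_Ku/\min_K|\nabla u|$.
\end{itemize}
We may therefore work near one critical point, with the Euclidean metric of any chart.

Write $x=(z,w)\in\R\times\R^{n-1}$, and let $\mathcal E_w$ be the ring of germs at $0$ of smooth functions of $w$. A critical point is of finite sectional type exactly when, in some chart centred at it,
\begin{equation}\label{eq:milnor}
\dim_\R\ \mathcal E_w\big/\big(\partial_{w_1}u(0,\cdot),\dots,\partial_{w_{n-1}}u(0,\cdot)\big)<\infty .
\end{equation}

\begin{lemma}\label{lem:monic}
Let $U(t,z,w)$ be a smooth function such that $u=U(0,\cdot,\cdot)$ satisfies \eqref{eq:milnor}. Then there are an integer $\mu\geq2$, a constant $A$, and monic polynomials $P_j(t,z;\cdot)$ of degree $\mu$, with coefficients smooth in $(t,z)$, such that near the origin
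\[
|P_j(t,z;w_j)|\leq A\,|\nabla_wU(t,z,w)|,\qquad j=1,\dots,n-1 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal J\subset\mathcal E_{t,z,w}$ be the ideal generated by the functions $\partial_{w_i}U$, and put $\mathcal A=\mathcal E_{t,z,w}/\mathcal J$. The quotient $\mathcal A/(t,z)\mathcal A$ is the vector space in \eqref{eq:milnor}. By Theorem~\ref{thm:malgrange}, $\mathcal A$ is generated over $\mathcal E_{t,z}$ by finitely many elements, say by $\mu\geq 2$ of them. Multiplication by $w_j$ is an endomorphism of this module. By the Cayley--Hamilton theorem, it is annihilated by a monic polynomial $P_j$ of degree $\mu$ over $\mathcal E_{t,z}$. Applying this to the class of $1$ gives $P_j(t,z;w_j)\in\mathcal J$, and the inequality follows.
\end{proof}

\section{Near-critical values}\label{sec:values}

The goal of this section is the following estimate, from which we then deduce Theorem~\ref{thm:general}. Put $I=[-1,1]$, $W=[-1,1]^{n-1}$ and $Q=I\times W$, with the Euclidean metric.

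\begin{proposition}\label{prop:model}
Let $\mu\geq2$, $N=6n\mu(\mu+1)$ and $A\geq1$. Let $u$ be smooth near $Q$, with $\|u\|_{C^{N+2}(Q)}\leq A$. Let $P_1(z;\cdot),\dots,P_{n-1}(z;\cdot)$ be monic polynomials of degree $\mu$, whose coefficients have norm at most $A$ in $C^\mu(I)$. Assume that, for $(z,w)\in Q$,
\begin{align}
|P_j(z;w_j)|&\leq A\,|\nabla u(z,w)| &&\text{for all } j, \label{eq:H1}\\
|\nabla u(z,w)|&\geq 1/A &&\text{if } w\notin\tfrac12W. \label{eq:H2}
\end{align}
Then $\Lambda(u,Q)$ is bounded by a constant depending only on $n$, $\mu$ and $A$.
\end{proposition}

Until the end of its proof, $C$ denotes constants depending only on $n,\mu,A$. We take $0<\eps\leq\eps_0$, where $\eps_0$ is a sufficiently small power of $2$, depending on the same data. We write $|\cdot|$ for the outer Lebesgue measure of a subset of $\R$, and
\[
V(\eps)=u\big(\{x\in Q:|\nabla u(x)|\leq\eps\}\big)=\{m\leq\eps\}.
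\]

Let $\lambda_{j,1},\dots,\lambda_{j,\mu}:I\to\mathbb C$ be a continuous labelling of the roots of $P_j$. Choosing one root for each $j$ and taking real parts, we obtain $\nu=\mu^{n-1}$ curves
\[
y_1,\dots,y_\nu:I\to\R^{n-1},
\]
which we call the \emph{centres}. Put $\psi=\sum_{j,k}|\lambda_{j,k}'|$, extended by zero outside $I$, and let $\psi^*$ be its uncentred Hardy--Littlewood maximal function. By Theorem~\ref{thm:roots}, the centres are absolutely continuous, $|y_k'|\leq\psi$, and $\|\psi\|_{L^{1+1/\mu}}\leq C$. The maximal inequality and H\"older's inequality give
\begin{equation}\label{eq:psi}
\int_I\psi^*\leq C,\qquad \int_a^b\psi\leq C\,(b-a)^{1/(\mu+1)} .
\end{equation}

If $|\nabla u(z,w)|\leq10\eps$, then by \eqref{eq:H1} each $w_j$ is within $(10A\eps)^{1/\mu}$ of a root of $P_j(z;\cdot)$, and hence of its real part. Thus, with $\varrho=\sqrt n\,(10A\eps)^{1/\mu}$,
\begin{equation}\label{eq:confine}
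|\nabla u(z,w)|\leq10\eps\quad\Longrightarrow\quad \min_k|w-y_k(z)|\leq\varrho .
\end{equation}

Finally, put $\kappa=1/(\mu(\mu+1))$, and divide $Q$ into equal closed cubes whose side $\ell$ lies between $\eps^{\kappa/2n}$ and $2\eps^{\kappa/2n}$. There are at most $C\eps^{-\kappa/2}$ cubes, and $\varrho\leq\ell$. For each cube $B$, let $q_B$ be the Taylor polynomial of $u$ of degree $N$ at the midpoint of $B$. Since $\ell^N\leq2^N\eps^3$, we have
\begin{equation}\label{eq:taylor}
|u-q_B|+|\nabla u-\nabla q_B|\leq\eps^2\qquad\text{on }B .
\end{equation}

\subsection{Curves carrying the near-critical values}
We first show that most of $V(\eps)$ is attained on a union of arcs whose length has a density bounded independently of $\eps$.

\begin{lemma}\label{lem:curves}
There is a finite union $\Gamma_\eps\subset\{|\nabla u|\leq3\eps\}$ of points and arcs such that
\begin{equation}\label{eq:cover}
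|V(\eps)\setminus u(\Gamma_\eps)|\leq C\eps^{1+\kappa/2},
\end{equation}
and such that, for every Borel set $Z\subset I$,
\begin{equation}\label{eq:density}
\mathcal H^1\big(\Gamma_\eps\cap(Z\times W)\big)\leq C\int_Z(1+\psi^*)\,dz+C\eps^{\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
For each cube, put $S_B=\{x\in B:|\nabla q_B(x)|\leq2\eps\}$. By \eqref{eq:taylor},
\[
B\cap\{|\nabla u|\leq\eps\}\subset S_B\subset\{|\nabla u|\leq3\eps\}.
\]
Lemma~\ref{lem:semialg}(iii) gives at most $C$ points and simple arcs in $S_B$ whose images under $q_B$ cover $q_B(S_B)$. Let $\Gamma_\eps$ be the union of these pieces over all the cubes. The set $u(\Gamma_\eps)$ is a union of at most $C\eps^{-\kappa/2}$ intervals, possibly reduced to points. By \eqref{eq:taylor}, every value in $V(\eps)$ is within $2\eps^2$ of it. This proves \eqref{eq:cover}.

We turn to \eqref{eq:density}. Consider a connected part of an arc, lying over an interval $[a,b]\subset I$, where $a=b$ is allowed. By \eqref{eq:confine}, its projection to $W$ is a connected subset of the union of the $\nu$ balls of radius $\varrho+\int_a^b\psi$ around the points $y_k(a)$. The diameter of this projection is therefore at most $2\nu(\varrho+\int_a^b\psi)$. All the coordinates are monotone along a simple arc, so on this part
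\begin{equation}\label{eq:variation}
\text{the variation of each }w_j\text{ is at most }\ 2\nu\Big(\varrho+\int_a^b\psi\Big).
\end{equation}
In particular, an arc on which $z$ is constant has length at most $C\varrho\leq C\eps^\kappa$.

Any other arc is a graph $w=w(z)$ over an open interval $J$, and each $|w_j'|$ is monotone. By \eqref{eq:psi} and \eqref{eq:variation}, the part of the graph where $\dist(z,\partial J)\leq\varrho$ has length at most $C\varrho^{1/(\mu+1)}\leq C\eps^\kappa$. If $\dist(z,\partial J)>\varrho$, then $|w_j'|\geq|w_j'(z)|$ on one of the intervals $[z-\varrho,z]$ and $[z,z+\varrho]$. Applying \eqref{eq:variation} to that interval and dividing by $\varrho$, we find
\[
|w_j'(z)|\leq2\nu\,\big(1+\psi^*(z)\big).
\]
So the part of the arc lying over $Z$ has length at most $C\int_{Z\cap J}(1+\psi^*)+C\eps^\kappa$.

It remains to add these bounds. There are at most $C\eps^{-\kappa/2}$ arcs. Moreover, a given $z$ belongs to at most $C$ of the intervals $J$. Indeed, by \eqref{eq:confine} the points of $\Gamma_\eps$ over $z$ lie in $\nu$ balls of radius $\varrho\leq\ell$, and these balls meet at most $C$ cubes. This gives \eqref{eq:density}.
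\end{proof}

\subsection{Descent inside a slice}
Next, we try to decrease $|\nabla u|$ by moving in a slice $\{z\}\times W$, almost without changing the value of $u$. For a given slice, this can fail only at a bounded number of dyadic scales.

\begin{lemma}\label{lem:descent}
There are Borel sets $Z_\eps\subset I$ such that every $z\in I$ belongs to $Z_\eps$ for at most $C$ dyadic numbers $\eps\leq\eps_0$, and
\begin{equation}\label{eq:descent}
\Big|\,u\big(\{(z,w)\in Q: z\notin Z_\eps,\ |\nabla u(z,w)|\leq3\eps\}\big)\setminus V(\eps/2)\Big|\leq C\eps^{1+\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
Whenever $y_k(z)\in W$, let $T_{z,k}:\R^{n-1}\to\R^n$ be the Taylor polynomial of degree $N$, at the point $y_k(z)$, of the map $w\mapsto\nabla u(z,w)$. We emphasise that $T_{z,k}$ does not depend on $\eps$. Let $Z_\eps$ be the set of those $z$ for which one of the polynomials $|T_{z,k}|^2$ has a critical value in $[(\eps/16)^2,(4\eps)^2]$. This set is Borel, because the condition is semialgebraic in the coefficients of $T_{z,k}$, and these are continuous in $z$.

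A polynomial is constant on each component of its critical set. By Lemma~\ref{lem:semialg}(i), each $|T_{z,k}|^2$ has at most $C$ critical values. Each of them lies in the above interval for at most seven dyadic values of $\eps$. This proves the first assertion.

Now let $z\notin Z_\eps$ and $|\nabla u(z,w)|\leq3\eps$. We claim that there is $w'\in W$ with
\begin{equation}\label{eq:claim}
|\nabla u(z,w')|\leq\eps/8,\qquad |u(z,w')-u(z,w)|\leq C\eps\varrho .
\end{equation}
By \eqref{eq:H2} we have $w\in\frac12W$, and by \eqref{eq:confine} there is a centre $y=y_k(z)$ with $|w-y|\leq\varrho$. Consider the spheres around $y$ of radii $3i\varrho$, for $i=1,\dots,\nu+1$. Each of the $\nu$ centres is within distance $\varrho$ of at most one of them. So one of these spheres is at distance greater than $\varrho$ from all the centres. Let $\mathcal B$ be the closed ball that it bounds. Its radius is at most $C\varrho$, so $\mathcal B\subset W$. With $T=T_{z,k}$, we have
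\[
|\nabla u(z,\cdot)|>10\eps\ \text{ on }\partial\mathcal B,
\qquad
|\nabla u(z,\cdot)-T|\leq C\varrho^{N+1}\leq\eps^2\ \text{ on }\mathcal B .
\]

Let $\Omega$ be the component of $\mathcal B\cap\{|T|\leq4\eps\}$ containing $w$. It is compact and does not meet $\partial\mathcal B$. Let $w'$ minimise $|T|$ on $\Omega$. Since $|T(w')|\leq|T(w)|<4\eps$, the point $w'$ is interior to $\Omega$, and so it is a critical point of $|T|^2$. As $z\notin Z_\eps$, this forces $|T(w')|<\eps/16$, which gives the first inequality in \eqref{eq:claim}. By Lemma~\ref{lem:semialg}(ii), the points $w$ and $w'$ are joined in $\Omega$ by a path of length at most $C\varrho$. Along this path $|\nabla u|\leq5\eps$, which gives the second inequality.

To conclude, consider the set
\[
E=\bigcup_B u\big(\{x\in B:|\nabla q_B(x)|\leq\eps/4\}\big).
\]
By \eqref{eq:taylor}, we have $V(\eps/8)\subset E\subset V(\eps/2)$. By Lemma~\ref{lem:semialg}(i), $E$ is a union of at most $C\eps^{-\kappa/2}$ intervals. According to \eqref{eq:claim}, the set in \eqref{eq:descent} lies within distance $C\eps\varrho$ of $E$, and it is disjoint from $E$. Its measure is therefore at most $C\eps^{1-\kappa/2}\varrho\leq C\eps^{1+\kappa/2}$.
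\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Since $|\nabla u|\leq3\eps$ on $\Gamma_\eps$, the image under $u$ of $\Gamma_\eps\cap(Z_\eps\times W)$ has measure at most $3\eps$ times the length of this set. The rest of $\Gamma_\eps$ is covered by \eqref{eq:descent}. Together with \eqref{eq:cover} and \eqref{eq:density}, this yields
\[
|V(\eps)\setminus V(\eps/2)|\leq C\eps\int_{Z_\eps}(1+\psi^*)\,dz+C\eps^{1+\kappa/2}.
\]
On the set in the left-hand side we have $1/m\leq2/\eps$. The set $\{m=0\}$ consists of critical values, so it is negligible by Sard's theorem. Summing over the dyadic $\eps\leq\eps_0$, and using the bounded overlap of the sets $Z_\eps$, we obtain
\[
\Lambda(u,Q)\leq\frac{|u(Q)|}{\eps_0}+C\int_I(1+\psi^*)\,dz+C\sum_\eps\eps^{\kappa/2}.
\]
By \eqref{eq:psi}, the right-hand side is bounded in terms of $n$, $\mu$ and $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
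If the statement is false, there are functions $u_i\to u$ in $C^\infty(M)$ with $\Lambda(u_i,K)\geq i$. Passing to a subsequence, we may assume that the $C^i$-norm of $u_i-u$ is at most $2^{-i^2}$ on a fixed compact neighbourhood of $K$. Choose $\chi\in C_c^\infty((\frac34,\frac32))$ with $\chi(1)=1$, and put
\[
U(t,x)=u(x)+\sum_{i\geq1}\chi(2^it)\big(u_i(x)-u(x)\big).
\]
For $i\geq k$, the $i$-th term has $C^k$-norm $O(2^{ik-i^2})$. So $U$ is smooth near $\R\times K$, and it satisfies $U(0,\cdot)=u$ and $U(2^{-i},\cdot)=u_i$.

By compactness and subadditivity, we reach a contradiction if every $p\in K$ has a compact neighbourhood $Q_p$ such that $\Lambda(u_i,Q_p)$ is bounded for large $i$. This is clear if $p$ is not a critical point of $u$.

If $p$ is critical, take a chart in which \eqref{eq:milnor} holds, and apply Lemma~\ref{lem:monic} to $U$. The lemma shows in particular that $w=0$ is an isolated zero of $\nabla_wu(0,\cdot)$. Choose a small $\rho>0$ such that it is the only zero in $\rho W$. Then choose $r>0$ so small that $|\nabla_wU|$ is bounded away from zero for $|t|,|z|\leq r$ and $w\in\rho W\setminus\frac\rho2W$. Put $Q_p=[-r,r]\times\rho W$, and rescale it linearly onto $Q$. For large $i$, the functions $u_i$ and the rescaled polynomials $P_j(2^{-i},z;\cdot)$ satisfy the hypotheses of Proposition~\ref{prop:model}, with $\mu$ and $A$ independent of $i$. Hence $\Lambda(u_i,Q_p)$ is bounded. \qed

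\section{Local study of solutions of elliptic equations}\label{sec:local}

We now check that the critical points of the solutions in Theorems~\ref{thm:three} and~\ref{thm:two} are of finite sectional type. We use Aronszajn's theorem \cite{Aro57} in the following form: if $c$ is a smooth function, a solution of $Lv+cv=0$ which vanishes to infinite order at a point of the connected manifold $M$ is identically zero.

The next lemma is known, see \cite{HHN96,HHHN99}; we include the short proof. Its first step goes back to Brelot and Choquet \cite{BC55}.

\begin{lemma}\label{lem:plane}
Let $P\neq0$ be a homogeneous harmonic polynomial of degree $d\geq2$ on $\R^3$. Then there is a plane through the origin on which $P$ restricts to a non-zero binary form without multiple complex factors. Moreover, $\nabla P$ vanishes on finitely many lines at most.
\end{lemma}

\begin{proof}
Suppose that $P=R^2B$, where $R$ and $B$ are real polynomials and $R$ is not constant. On the unit sphere, $P$ is orthogonal to every polynomial of degree less than $d$. So $0=\int_{S^2}PB=\int_{S^2}R^2B^2$, which is absurd. Hence $P$ is square-free over $\R$, and therefore over $\mathbb C$. The projective curve $\{P=0\}$ is then reduced, so it has finitely many singular points. This is the second assertion.

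After a rotation, we have $P(0,0,1)\neq0$. As $P$ is square-free, its discriminant with respect to $x_3$ is a non-zero polynomial in $(x_1,x_2)$. Choose a real pair $(a,b)\neq(0,0)$ at which it does not vanish. The plane spanned by $(a,b,0)$ and $(0,0,1)$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
Let $p$ be a critical point, and take coordinates centred at $p$ with $a^{ij}(0)=\delta^{ij}$. By Aronszajn's theorem,
\begin{equation}\label{eq:leading}
u(x)=u(p)+P(x)+O(|x|^{d+1}),
\end{equation}
where $P\neq0$ is homogeneous of some degree $d\geq2$. The terms of degree $d-2$ in the equation show that $P$ is harmonic. By Lemma~\ref{lem:plane}, we can choose linear coordinates $(z,w_1,w_2)$ such that $P_0=P(0,\cdot)$ is non-zero and has no multiple factor.

By Euler's identity, the origin is then the only common complex zero of $\partial_{w_1}P_0$ and $\partial_{w_2}P_0$. By the Nullstellensatz, there is $k\geq d$ such that every monomial of degree $k$ in $w$ can be written as $\alpha_1\partial_{w_1}P_0+\alpha_2\partial_{w_2}P_0$, with $\alpha_i$ real and homogeneous of degree $k-d+1$. Let $\mathcal J\subset\mathcal E_w$ be the ideal in \eqref{eq:milnor}, and let $\mathfrak m$ be the maximal ideal. Replacing $P_0$ by $u(0,\cdot)$ in these expressions, we get $\mathfrak m^k\subset\mathcal J+\mathfrak m^{k+1}$. Nakayama's lemma gives $\mathfrak m^k\subset\mathcal J$. Thus $p$ is of finite sectional type, and $\Lambda(u,K)<\infty$ by Theorem~\ref{thm:general}. The statements on gradient lines follow from \eqref{eq:length}.

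For the last assertion, suppose that $u_i$ are non-constant solutions with $\osc_Mu_i\leq D\osc_Ku_i$ and $\Lambda(u_i,K)\to\infty$. Replacing $u_i$ by $a_iu_i+b_i$, we may assume that $\osc_Ku_i=1$ and $|u_i|\leq D$. By interior elliptic estimates, a subsequence converges in $C^\infty(M)$ to a solution $u$ with $\osc_Ku=1$. This solution is not constant, so $\Lambda(\,\cdot\,,K)$ is bounded near $u$ by Theorem~\ref{thm:general}. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
Let $p$ be a critical point. If $F(u(p))\neq0$, the equation shows that the Hessian of $u$ at $p$ is not zero. If $F(u(p))=0$, then $v=u-u(p)$ solves $Lv=cv$ with the smooth coefficient $c=\int_0^1F'(u(p)+sv)\,ds$, and Aronszajn's theorem applies. In both cases \eqref{eq:leading} holds with $P\neq0$. Along a line on which $P$ does not vanish identically, $u$ has Milnor number $d-1$. The conclusion follows from Theorem~\ref{thm:general} and \eqref{eq:length}. \qed

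\begin{remark}
The proof of Theorem~\ref{thm:three} also applies to an eigenfunction on a $3$-manifold, at the critical points which lie on the nodal set. A gradient line which accumulates at such a point must therefore converge to it. Accordingly, the circle in Example~\ref{ex:eigen} lies in a non-zero level.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:thom}}
We use the classical blow-up argument of Thom and Martinet, for which see \cite{Mou97,KMP00}; only the leading term of $u$ needs to be analytic.

Take normal coordinates for $g$ at $p$, and let $P$ be as in \eqref{eq:leading}. The set $\Theta$ of unit vectors at which $\nabla P$ vanishes is finite. In dimension two this holds for any non-zero form. In dimension three it follows from Lemma~\ref{lem:plane}, because $P$ becomes harmonic after a linear change of variables.

Write $\gamma=r\theta$ with $|\theta|=1$, and introduce a new time $s$ by $ds=r^{d-2}dt$. If $\nabla_S$ is the gradient on the unit sphere, then
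\begin{equation}\label{eq:polar}
r'=r\big(d\cdot P(\theta)+O(r)\big),\qquad \theta'=\nabla_SP(\theta)+O(r).
\end{equation}
Since $r\to0$ and $r'/r$ is bounded, $s$ tends to $+\infty$. The function $e(s)=P(\theta(s))$ satisfies
\begin{equation}\label{eq:energy}
e'\geq\tfrac12|\nabla_SP(\theta)|^2-Cr^2 .
\end{equation}
For large $s$, it can thus cross a given regular value of $P$ on the sphere only upwards. Regular values are dense, so $e$ has a limit $a$, and $a\leq0$ by \eqref{eq:polar}. As $\theta'$ is bounded, \eqref{eq:energy} also implies that $\nabla_SP(\theta)\to0$.

If $a=0$, then $\nabla P(\theta)\to0$. The continuous curve $\theta(s)$ approaches the finite set $\Theta$, and hence converges.

If $a<0$, then $r\leq C\exp(-\sigma s)$ for some $\sigma>0$. Put
\[
b=|\nabla_SP(\theta)|+\exp(-\sigma s),\qquad G=a-e+C_1\exp(-2\sigma s).
\]
For $C_1$ large, \eqref{eq:energy} gives $-G'\geq b^2/4$, so $G$ decreases to zero. We apply the gradient inequality of \L ojasiewicz \cite{Loj84} to the analytic function $P$ on the sphere. It provides $\vartheta\in[\frac12,1)$ such that $|a-e|^\vartheta\leq C|\nabla_SP(\theta)|$ for large $s$. Therefore $G^\vartheta\leq Cb$, and
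\[
|\theta'|\leq Cb\leq-C\,(G^{1-\vartheta})'.
\]
So $\theta$ has finite length, and it converges. \qed

\section{Examples}\label{sec:examples}

We prove Theorem~\ref{thm:sharp} by realising an arbitrary planar gradient flow on an invariant surface.

\subsection{A spiral in the plane}\label{ex:spiral}
We recall the example of \cite{AMA05}. In polar coordinates $(r,\varphi)$, put $\phi(r)=(1-r^2)^{-1}$ and $\beta=r^2\phi'^2/(1+r^2\phi'^2)$. Let $\chi(r)$ be a smooth function which vanishes near $0$ and equals $1$ for $r\geq\frac12$. Define
\[
h=\chi\,e^{-\phi}\big(1-\beta\sin(\varphi-\phi)\big)\quad\text{for }r<1,\qquad h=0\quad\text{for }r\geq1 .
\]
This function is smooth. Along the spiral $\{\varphi=\phi(r),\ \frac12<r<1\}$ we have $\partial_rh=-\phi'(1-\beta)e^{-\phi}\neq0$ and $\partial_\varphi h=-\beta e^{-\phi}$, so that $\partial_\varphi h/(r^2\partial_rh)=\phi'$. The spiral is thus part of a gradient line of $-h$, and its $\omega$-limit set is the unit circle.

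\subsection{Harmonic functions}\label{ex:harmonic}
Let $f$ be any smooth function of $y\in\R^k$, and define the smooth function $a(y)$ by $4\sinh(2a)=\Delta f$. On $\R^2\times\R^k$, consider
\[
g=e^{2a}dx_1^2+e^{-2a}dx_2^2+|dy|^2,\qquad u=x_1^2-x_2^2+f(y).
\]
The volume form of $g$ is the Euclidean one, hence
\[
\Delta_gu=2e^{-2a}-2e^{2a}+\Delta f=0 .
\]
The subspace $\{x_1=x_2=0\}$ is invariant under $\nabla u$, and the flow on it is the gradient flow of $f$. For $k\geq2$, the choice $f=-h(y_1,y_2)$ proves the first half of Theorem~\ref{thm:sharp}.

For $k=1$, we obtain harmonic functions to which Theorem~\ref{thm:three} applies. With $f(y)=e^{-1/y^2}$, the gradient inequality of \L ojasiewicz fails at the origin. With $f(y)=e^{-1/y^2}\sin(1/y)$, non-zero critical values accumulate at $0$.

\subsection{Eigenfunctions on tori}\label{ex:eigen}
Let $x\in\R/2\pi\Z$ and $y\in\R^2/(3\Z)^2$, and regard $f=-h$ as a function on this $2$-torus. We look for a metric of the form $g=dx^2+(1+\tau(x,y))\,|dy|^2$. For such a metric, the equation $\Delta_gu+u=0$ reads
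\begin{equation}\label{eq:tau}
u_x\,\tau_x+(u_{xx}+u)\,\tau=-(u_{xx}+\Delta_yu+u).
\end{equation}
We first choose $u$, and then solve this equation for $\tau$.

By Borel's lemma, there is a smooth function $v_0(x,y)$, even in $x$ and supported in $\{|x|<1\}$, whose Taylor series along $\{x=0\}$ is
\[
\sum_{k\geq0}\frac{(-1)^kx^{2k}}{(2k)!}\,(1+\Delta_y)^kf .
\]
Put $v(x,y)=v_0(x,y)-v_0(x-\pi,y)$ and $u=\cos x+\delta v$, with $\delta>0$ small. The function $u$ is even in $x$, and it is odd under $x\mapsto\pi-x$. The error $R=v_{xx}+\Delta_yv+v$ vanishes to infinite order at $x=0$ and $x=\pi$. Since $v_x$ vanishes at $x=0$ and $x=\pi$, the quotient $u_x/\sin x$ is smooth and close to $-1$.

For $0<x<\pi$, equation \eqref{eq:tau} becomes $\tau_x+\alpha\tau=\omega$, where $\alpha=(u_{xx}+u)/u_x$ and $\omega=-\delta R/u_x$. Here $\alpha\sin x$ is smooth, while $\omega$ is smooth and flat at $x=0$. We take the solution
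\[
\tau(x,y)=\int_0^x\omega(s,y)\exp\Big(-\int_s^x\alpha(s',y)\,ds'\Big)\,ds .
\]
For $0<s<x\leq\frac{3\pi}4$, the exponential factor and each of its $y$-derivatives are bounded by a constant times a power of $x/s$. Hence, for every $k$, the function $\tau$ and its $y$-derivatives are $O(\delta x^k)$ on this range. By the differential equation, the same holds for all the derivatives of $\tau$.

The functions $\alpha$ and $\omega$ are odd under $x\mapsto\pi-x$. So $\tau(\pi-x,y)$ solves the same equation as $\tau$, with the same value at $x=\frac\pi2$, and the two functions coincide. Thus $\tau$ is flat at $x=\pi$ as well. Its even extension is a smooth function on the $3$-torus, which solves \eqref{eq:tau} and tends to zero in $C^\infty$ as $\delta\to0$.

For small $\delta$, we have obtained a smooth metric, close to the flat one, with $\Delta_gu=-u$. On the torus $\{x=0\}$ we have $u_x=0$, $\tau=0$ and $u=1-\delta h$. This torus is therefore invariant under $\nabla u$, and it contains the gradient line of Example~\ref{ex:spiral}. Taking the product with a flat torus completes the proof of Theorem~\ref{thm:sharp}.

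\appendix

\section{On semialgebraic families}

We write the points of $\R^n$ as $(z,w)$. We call an open $C^2$ arc \emph{simple} in either of the following cases:
\begin{itemize}
\item[-] $z$ is constant along it, and each $w_j$ is monotone;
\item[-] it is a graph $w=w(z)$ over an open interval, and each of the functions $w_j'$ and $w_j''$ has constant sign, possibly zero.
\end{itemize}

\begin{lemma}\label{lem:semialg}
Let $(S_a)$ be a semialgebraic family of subsets of $\R^n$, and let $(q_a)$ be a semialgebraic family of functions on $\R^n$. There is a constant $C$, independent of the parameter $a$, with the following properties.
\begin{itemize}
\item[(i)] The set $S_a$ has at most $C$ connected components.
\item[(ii)] If $S_a$ lies in a ball of radius $r$, then any two points of one of its components are joined, inside that component, by a path of length at most $Cr$.
\item[(iii)] There are at most $C$ points and simple arcs in $S_a$ whose images under $q_a$ cover $q_a(S_a)$.
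\end{itemize}
\end{lemma}

\begin{proof}
Statements (i) and (ii) are in \cite[Ch.~4]{YC04}. For (iii), definable choice \cite[Ch.~6]{vdD98} gives a semialgebraic map $(a,c)\mapsto x_a(c)\in S_a$, defined for $c\in q_a(S_a)$, with $q_a(x_a(c))=c$. Write $x_a=(z,w)$, and denote the derivative in $c$ by a dot. By $C^2$ cell decomposition \cite[Ch.~3 and~7]{vdD98}, the set $q_a(S_a)$ splits into a uniformly bounded number of points and open intervals, such that on each interval $x_a$ is $C^2$ and the functions $\dot z$, $\dot w_j$ and $\dot z\ddot w_j-\dot w_j\ddot z$ have constant sign. The image of each interval is a simple arc.
\end{proof}

In Section~\ref{sec:values}, the parameter $a$ consists of the coefficients of a polynomial of bounded degree, the position and the size of a cube or a ball, and the number $\eps$. The constant then depends only on $n$ and $N$.

\section{Polynomials with smooth coefficients}

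The first result is the preparation theorem of Malgrange, in its form for modules. As above, $\mathcal E_s$ is the ring of smooth germs at the origin in the variables $s$, and $\mathfrak m_s$ is its maximal ideal.

\begin{theorem}[{\cite[Ch.~IV, \S3]{GG73}}]\label{thm:malgrange}
Let $\mathcal A$ be a finitely generated $\mathcal E_{s,w}$-module. If $\mathcal A/\mathfrak m_s\mathcal A$ has finite dimension over $\R$, then $\mathcal A$ is finitely generated over $\mathcal E_s$.
\end{theorem}

The roots of a monic polynomial whose coefficients are continuous on an interval can always be labelled continuously. The second result, due to Parusi\'nski and Rainer, describes the regularity of any such labelling.

\begin{theorem}[\cite{PR18}]\label{thm:roots}
Let $P(z;\cdot)$ be a monic polynomial of degree $\mu\geq2$ with coefficients in $C^{\mu-1,1}(I)$, where $I$ is a compact interval. Let $\lambda:I\to\mathbb C$ be a continuous root. Then $\lambda$ is absolutely continuous, and $\lambda'\in L^p(I)$ for $1\leq p<\mu/(\mu-1)$. The norm $\|\lambda'\|_{L^p}$ is bounded in terms of $\mu$, $p$, the length of $I$, and the $C^{\mu-1,1}$-norms of the coefficients.
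\end{theorem}

\end{document}
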